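\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Asymptotic behavior of the zero-temperature XY chain\\ with random initial phases: the $t^{1/4}$ coarsening law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of the zero-temperature XY chain
\[
\dot\theta_j=\sin(\theta_{j+1}-\theta_j)+\sin(\theta_{j-1}-\theta_j),\quad t>0,\ j\in\Z,
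\]
quenched from an equilibrium state of any positive or infinite temperature. Newman, Bray and Moore predicted in 1990 that its correlation length grows like $t^{1/4}$, instead of the usual $t^{1/2}$. Their calculation replaces the chain by the heat equation, and so ignores phase slips. We prove the prediction for the nonlinear chain itself.

More precisely, there is a constant $\alpha>0$ such that the energy per bond is asymptotic to $\alpha/(2\sqrt t)$, and the spin correlation at distance $xt^{1/4}$ and time lag $ut^{3/4}$ converges to $\exp(-\alpha x^2/2-\alpha u^2/8)$. On the longer scale $t^{1/2}$, the rescaled phase gradient converges to the heat flow of white noise, which confirms the two-scale picture of Rutenberg and Bray. The main step shows that the time a bond spends in the backward-parabolic region has finite mean. It uses the exit times from that region as coordinates on the space of initial data.
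\end{abstract}

\section{Introduction}

The object of this paper is the lattice equation
\begin{equation}\label{xy}
\dot\theta_j=\sin(\theta_{j+1}-\theta_j)+\sin(\theta_{j-1}-\theta_j),\quad t>0,\ j\in\Z,
\end{equation}
with random initial data. It is the gradient flow of the energy $\sum_j(1-\cos(\theta_{j+1}-\theta_j))$, that is, the nonconserved zero-temperature dynamics of the XY chain with spins $e^{i\theta_j}$. It also describes a chain of identical Kuramoto oscillators.

We write $\eta_j=\theta_{j+1}-\theta_j$ for the bond angles. Throughout, the initial angles $\eta_j(0)\in(-\pi,\pi]$ are independent, with a common law $\nu$ that satisfies:

\smallskip
\noindent{\bf (H1)} {\it $\nu$ has an even density, bounded by a constant $K$.}

\smallskip
\noindent{\bf (H2)} {\it $\int\cos y\,d\nu(y)\ge0$.}
\smallskip

\noindent The basic example is the uniform law, which corresponds to independent uniform spins and to a quench from infinite temperature. The equilibrium states at inverse temperature $\beta>0$, for which $d\nu\propto e^{\beta\cos y}dy$, are also included.

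In the theory of phase ordering, a nonconserved system is normally described at late times by a single length that grows like $t^{1/2}$ (see Bray \cite{Bray}). The XY chain is the standard exception. Newman, Bray and Moore \cite{NBM} found in simulations that its correlation length grows like $t^{1/4}$. They explained this by a continuum model in which the phase solves the heat equation and is initially a Brownian motion (see also \cite[Section 4.5]{Bray}). Rutenberg and Bray \cite{RB} showed that this model has two lengths: the phase winds once over a distance $t^{1/4}$, while its gradient stays coherent over a distance $t^{1/2}$. The exponent $1/4$ appears again in recent simulations by Bhoyar and Gade \cite{BG} of the antiferromagnetic chain, which is equivalent to \eqref{xy} under $\theta_j\mapsto\theta_j+j\pi$.

The continuum calculation rests on the conservation of winding, and the chain does not conserve winding. A bond angle can pass through $\pi$, which is called a phase slip. Moreover, the bond angles solve the forward-backward diffusion equation $\dot\eta=\Delta\sin\eta$, and under the uniform law half of them start in the backward region $\cos\eta<0$. Every configuration with all angles in $\{0,\pi\}$ is an equilibrium, so no deterministic decay estimate is possible. This leads to the following problem:

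\begin{itemize}
\item[{\bf (P)}] {\it Does the nonlinear chain \eqref{xy} obey the $t^{1/4}$ law, with the Gaussian scaling function and the second length $t^{1/2}$ of the continuum model?}
\end{itemize}

To our knowledge, even the order of decay of the energy has not been proved before. General methods for coarsening rates, such as that of Kohn and Otto \cite{KO}, bound the rate from one side only.

The closest work on \eqref{xy} concerns the conjecture of Wiley, Strogatz and Girvan \cite{WSG} on basins of attraction in a finite ring. Groisman, De Vita, Fern\'andez Bonder and Zhang \cite{GDFZ} observed that a bond never leaves $(-\pi/2,\pi/2)$ once it has entered. They proposed that slips stop early, so that the winding is a sum of weakly dependent terms, and we follow this idea in Section \ref{S:winding}. Their bound on the entrance time, however, is derived from an exponential decay of the mean energy. Such a decay is incompatible with Theorem \ref{T:energy} below, so a different argument is needed. Groisman \cite{G} gave a rigorous treatment for another class of couplings, for which winding is conserved.

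We answer {\bf (P)} affirmatively. Let $\tau_j$ be the time at which $\cos\eta_j$ becomes positive, and let $\En(t)=\E(1-\cos\eta_0(t))$ be the energy per bond. We obtain the following results.

\begin{itemize}
\item[(i)] (see Propositions \ref{P:tau} and \ref{P:sigma}) {\it $\E\tau_0<\infty$. The winding that survives all phase slips has a variance $\sigma^2$ per bond, with $0<\sigma^2<\infty$.}

\item[(ii)] (see Theorem \ref{T:energy}) {\it With $\alpha=\sigma^2/\sqrt{8\pi}$, one has $\En(t)\sim\alpha/(2\sqrt t)$ as $t\to\infty$.}

\item[(iii)] (see Theorem \ref{T:field}) {\it On the length scale $t^{1/2}$, the bond angles multiplied by $t^{1/4}$ converge in law to the solution of the heat equation with white noise of variance $\sigma^2$ as initial datum.}

\item[(iv)] (see Theorem \ref{T:spin}) {\it For all $x,u\in\R$,}
\[
\lim_{t\to\infty}\E\cos\big(\theta_{\lfloor xt^{1/4}\rfloor}(t+ut^{3/4})-\theta_0(t)\big)=\exp\Big(-\frac{\alpha x^2}{2}-\frac{\alpha u^2}{8}\Big).
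\]
\end{itemize}

Thus the exponents and the scaling functions are those of the continuum model. The initial law and the phase slips enter only through $\sigma$.

The heart of the matter is the bound $\E\tau_0<\infty$. On a finite chain we use the times $\tau_j$ as coordinates in place of the initial angles of the unstable bonds. A signed $\ell^1$ norm of the difference of two solutions is nonincreasing in time, by Kato's inequality \cite{Kato}. It serves here as the zero number \cite{Ang} does for scalar parabolic equations: it shows that the new coordinates determine the solution, and it controls the unstable directions of the linearized equation. We deduce that the Jacobian of the change of coordinates grows exponentially in $\sum_j\tau_j$, so that long lifetimes have small probability. The passage from expansion to small volume is in the spirit of Bowen and Ruelle \cite{BR}, although no uniform hyperbolicity is available. For deterministic estimates on visits to the backward region in a related lattice equation, see Helmers and Herrmann \cite{HH}.

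Section 2 collects notation, a locality estimate and some consequences of the energy identity. Section 3 proves that $\E\tau_0<\infty$. Section 4 introduces the surviving winding and proves a central limit theorem for it. Section 5 states and proves the main results, Theorems \ref{T:energy}--\ref{T:spin}. An example in the Appendix shows that {\bf (H1)} cannot be dropped.

\section{Preliminaries}

In this section we fix the notation and prove three lemmas that are used throughout.

\subsection{Bond variables and finite chains}

Put $s_j=\sin\eta_j$ and $c_j=\cos\eta_j$. For a sequence $v$, put $(\nabla v)_j=v_{j+1}-v_j$ and $(\Delta v)_j=v_{j+1}-2v_j+v_{j-1}$. Then $\dot\theta_j=s_j-s_{j-1}$ and
\begin{equation}\label{eta}
\dot\eta_j=(\Delta s)_j .
\end{equation}
The right-hand side is globally Lipschitz on $\ell^\infty(\Z)$, so \eqref{eta} has a unique global solution, and $|\dot\eta_j|\le4$. We regard $\eta_j(t)$ as a real number, and write $\hat\eta_j(t)$ for its representative modulo $2\pi$ in $(-\pi,\pi]$. The {\it finite chain} on an interval $I\subset\Z$ is the system \eqref{eta} for $j\in I$, with $\eta_j\equiv0$ for $j\notin I$.

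A {\it stationary field} $X=(X_j)$ is a square integrable function of the initial data that commutes with shifts. For such fields we put $\langle X,Y\rangle=\E X_0Y_0$ and $\|X\|^2=\langle X,X\rangle$. By stationarity, $\langle X,\Delta Y\rangle=-\langle\nabla X,\nabla Y\rangle$. The letter $C$ denotes constants that depend only on $\nu$.

\begin{lemma}\label{L:local}
Let $R\ge1$ be an integer. Suppose that $\eta$ and $\tilde\eta$ satisfy \eqref{eta} at the sites $k$ with $|k-j|\le R$, and agree at these sites at time $t_0$. Then $|\eta_j(t)-\tilde\eta_j(t)|\le e^{-R}$ for $t_0\le t\le t_0+R/40$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and let $M_l(t)=\max_{|k-j|\le l}|\eta_k(t)-\tilde\eta_k(t)|$. Then $M_R(t)\le8t$, and $M_l(t)\le4\int_0^tM_{l+1}$ for $l<R$. Hence, for $t\le R/40$,
\[
M_0(t)\le\frac{2(4t)^{R+1}}{(R+1)!}\le2\Big(\frac e{10}\Big)^{R+1}\le e^{-R}.\qedhere
\]
\end{proof}

\subsection{The energy identity}

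Define
\[
D_j=\tfrac12\big[(s_{j+1}-s_j)^2+(s_{j-1}-s_j)^2\big],\qquad \tau_j=\inf\{t\ge0:c_j(t)>0\}\in[0,\infty].
\]
The invariance of the region $c_j>0$ in the next lemma is due to \cite{GDFZ}.

\begin{lemma}\label{L:energy}
For every bond of the infinite chain or of a finite chain,
\begin{equation}\label{cid}
\dot c_j=\tfrac12(\Delta c^2)_j+D_j .
\end{equation}
Moreover, $c_j\le0$ on $[0,\tau_j)$, $c_j>0$ on $(\tau_j,\infty)$, and $c_j(t)\ge e^{-(t-t')}c_j(t')$ whenever $\tau_j<t'\le t$.
\end{lemma}

\begin{proof}
We have $\dot c_j=-s_j(\Delta s)_j$ and $(\Delta s^2)_j=2s_j(\Delta s)_j+2D_j$. Since $c^2=1-s^2$, this gives \eqref{cid}. In particular $\dot c_j\ge-c_j^2\ge-|c_j|$, and the other statements follow.
\end{proof}

Taking expectations in \eqref{cid} gives $\dot\En=-\|\nabla s\|^2$ for the infinite chain. In particular $\En$ is nonincreasing.

\subsection{Nondegeneracy of the diffusion coefficient}

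Equation \eqref{eta} degenerates where $c_j=0$. The next lemma says that a bond cannot remain nearly degenerate for most of the time. The reason is that this would force a large region to have energy close to $1$ per bond, while the mean energy is already smaller than $1$ at time $1$.

\begin{lemma}\label{L:nondeg}
For the infinite chain, there are $\ve_0\in(0,1)$ and a random variable $T_*\ge 0$ with $\E T_*<\infty$ such that
\[
\int_0^tc_0^2\,dt'\ge\ve_0t\qquad\text{for all }t\ge T_*.
\]
\end{lemma}

\begin{proof}
Let $\delta=\E c_0(1)$. Since $\|\nabla s(0)\|>0$, assumption {\bf (H2)} gives $0<\delta\le1$. For an integer $R\ge1$, put
\[
\phi_j=(R-|j|)_+,\qquad S_R=\sum_j\phi_jc_j(1).
\]
Then $\sum_j\phi_j=R^2$ and $\E S_R=\delta R^2$.

We use McDiarmid's inequality \cite{McD}: if a function $F$ of independent variables changes by at most $b_k$ when the $k$-th variable is changed, then $\PP(F\le\E F-y)\le\exp(-2y^2/\sum b_k^2)$. By Lemma \ref{L:local}, a change of $\eta_k(0)$ changes $c_j(1)$ by at most $Ce^{-|j-k|}$. So the inequality applies to $S_R$, which is a uniform limit of functions of finitely many variables, with $\sum b_k^2\le CR^3$. It gives $\PP(S_R<\delta R^2/2)\le e^{-R/C}$. Hence the least integer $R_*\ge1$ such that $S_R\ge\delta R^2/2$ for all $R\ge R_*$ has an exponential tail.

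For $t\ge1$ put $Y_j(t)=\int_1^tc_j^2$. By \eqref{cid},
\[
\tfrac12(\Delta Y)_j(t)\le c_j(t)-c_j(1)\le2 .
\]
Multiply by $\phi_j$ and sum, using $\sum_j\phi_j(\Delta Y)_j=Y_R+Y_{-R}-2Y_0$ and $Y\ge0$. For every $R\ge1$ we obtain
\begin{equation}\label{Y}
Y_R+Y_{-R}\le2Y_0+4R^2,\qquad S_R\le Y_0(t)+\sum_j\phi_jc_j(t).
\end{equation}

Let $R\ge R_*$ and $t_R=1+48R^2/\delta^2$. We claim that $Y_0(t_R)\ge\delta R^2/4$. Suppose not. The first inequality of \eqref{Y}, applied with every radius below $R$, gives
\[
\sum_j\phi_jY_j(t_R)\le R^2\big(Y_0(t_R)+2R^2\big)\le3R^4.
\]
Now average the second inequality of \eqref{Y} over $t\in[1,t_R]$. By the Cauchy--Schwarz inequality,
\[
\frac{\delta R^2}2<\frac{\delta R^2}4+R\Big(\frac{3R^4}{t_R-1}\Big)^{1/2}=\frac{\delta R^2}2,
\]
a contradiction. This proves the claim.

Put $T_*=t_{R_*}$. Given $t\ge T_*$, choose $R\ge R_*$ with $t_R\le t<t_{R+1}$. Then $t\le200R^2/\delta^2$, so $\int_0^tc_0^2\ge\delta R^2/4\ge\delta^3t/800$.
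\end{proof}

\section{Basic properties of the unstable bonds}

In this section we prove that $\E\tau_0<\infty$. Up to and including Lemma \ref{L:entropy}, we fix $T>0$ and work with the finite chain on $\{1,\dots,n\}$. Adding multiples of $2\pi$ to the initial angles does not affect $s$ or $c$. We therefore take the initial datum $x=\eta(0)$ in $Q=(-\pi/2,3\pi/2)^n$, where its law has a density bounded by $K^n$.

Let $\mathcal N$ be the set of $x\in Q$ for which some $c_j$ vanishes at time $0$ or $T$, or two distinct $c_i,c_j$ vanish at the same time in $[0,T]$. This set is closed in $Q$. It has measure zero, because $\{c_i=c_j=0\}$ has dimension $n-2$, and so its orbit under the flow has dimension at most $n-1$.

Let $x\notin\mathcal N$. At a zero of $c_j$ in $[0,T]$, \eqref{cid} gives $\dot c_j\ge\frac12(c_{j-1}^2+c_{j+1}^2)>0$. By Lemma \ref{L:energy}, each bond $j$ then belongs to exactly one of four classes:
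\begin{itemize}
\item[(a)] $c_j>0$ on $[0,T]$, so that $\tau_j=0$;
\item[(b)] $0<\tau_j<T$, $c_j<0$ on $[0,\tau_j)$, and $\eta_j(\tau_j)=\pi/2$;
\item[(c)] $0<\tau_j<T$, $c_j<0$ on $[0,\tau_j)$, and $\eta_j(\tau_j)=3\pi/2$;
\item[(d)] $c_j<0$ on $[0,T]$, so that $\tau_j>T$.
\end{itemize}
Prescribing the class of every bond divides $Q\setminus\mathcal N$ into at most $4^n$ open sets. On such a set $O$ we define $\Psi:O\to\R^n$ by
\[
\Psi_j(x)=
\begin{cases}
x_j&\text{in class (a)},\\
\tau_j&\text{in classes (b) and (c)},\\
\eta_j(T)&\text{in class (d)}.
\end{cases}
\]
This map is smooth, by the implicit function theorem. We also put $B(t)=\{j:\tau_j>t\}$ and $G(t)=\{1,\dots,n\}\setminus B(t)$.

\begin{lemma}\label{L:cone}
Let $x\in Q\setminus\mathcal N$ and $t\in[0,T]$. Let $z,v:[0,t]\to\R^n$ be continuous, extended by zero to the sites $0$ and $n+1$, and suppose that $\dot z=\Delta v$. Assume that $\sgn v_j=\sgn c_j\cdot\sgn z_j$ at all times other than $\tau_j$, and that $z_j(\tau_j)=0$ for all $j\in G(t)$. Then
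\[
\sum_{j=1}^n|z_j(0)|+\sum_{j\in G(t)}|z_j(t)|\le\sum_{j\in B(t)}|z_j(t)| .
\]
\end{lemma}

\begin{proof}
The function $L=\sum_j\sgn(c_j)|z_j|$ is Lipschitz on $[0,t]$, since $z_j$ vanishes when $c_j$ changes sign. Almost everywhere,
\[
\dot L=\sum_{j=1}^n\sgn(v_j)(\Delta v)_j=-\sum_{j=0}^n(\sgn v_{j+1}-\sgn v_j)(v_{j+1}-v_j)\le0 .
\]
Since $z_j(0)=0$ in class (a), we have $L(0)=-\sum_j|z_j(0)|$. The assertion is the inequality $L(t)\le L(0)$.
\end{proof}

\begin{lemma}\label{L:inj}
The map $\Psi$ is injective on $O$.
\end{lemma}

\begin{proof}
Let $x,\tilde x\in O$ have the same image, and let $\eta,\tilde\eta$ be the corresponding solutions. The times $\tau_j\wedge T$ are the same for both. At every time in $[0,T]$ other than $\tau_j$, the angles $\eta_j$ and $\tilde\eta_j$ lie in the same component of $\{\cos\ne0\}$, on which the sine is strictly monotone. Hence $z=\eta-\tilde\eta$ and $v=\sin\eta-\sin\tilde\eta$ satisfy the hypotheses of Lemma \ref{L:cone} with $t=T$. Since $z_j(T)=0$ for $j\in B(T)$, we get $z(0)=0$.
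\end{proof}

\begin{lemma}\label{L:jac}
For every $\ve>0$ and $x\in O$,
\[
\log|\det D\Psi(x)|\ge\sum_{j=1}^n\int_0^{\tau_j\wedge T}(|c_j|-\ve)\,dt-n\big(16\ve^{-3}+\log4\big).
\]
\end{lemma}

\begin{proof}
Consider the linearized equation $\dot z=\Delta(cz)$, with $z_0=z_{n+1}=0$. For $t\in[0,T]$ define a linear map of $\R^n$ by
\[
\Lambda(t):z(0)\mapsto\big(z_j(\tau_j\wedge t)\big)_{j=1}^n .
\]
By Lemma \ref{L:cone} with $v=cz$, this map is injective. It is continuous and piecewise $C^1$ in $t$, and $\Lambda(0)$ is the identity. In classes (b) and (c), the derivative of $\tau_j$ in the direction $z(0)$ is $-z_j(\tau_j)/\dot\eta_j(\tau_j)$. Since $|\dot\eta_j|\le4$, it follows that
\begin{equation}\label{PsiLambda}
|\det D\Psi|\ge4^{-n}|\det\Lambda(T)| .
\end{equation}

Fix a time $t$ different from all the $\tau_j$. For $j\in B(t)$, let $z^j$ be the solution with initial value $\Lambda(t)^{-1}e_j$, where $e_j$ is the $j$-th unit vector. The rows of $\dot\Lambda(t)$ indexed by $G(t)$ vanish, so
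\[
\frac d{dt}\log|\det\Lambda(t)|=\operatorname{tr}\big(\dot\Lambda\Lambda^{-1}\big)=\sum_{j\in B(t)}\dot z^j_j(t).
\]
We have $z^j_j(t)=1$, and $z^j_i(t)=0$ for the other $i\in B(t)$. Lemma \ref{L:cone} then gives $|z^j_{j-1}(t)|+|z^j_{j+1}(t)|\le1$. As $c_j(t)<0$, we obtain
\[
\dot z^j_j(t)=2|c_j|+c_{j-1}z^j_{j-1}+c_{j+1}z^j_{j+1}\ge2|c_j|-\max\big(|c_{j-1}|,|c_{j+1}|\big).
\]
For $k=j\pm1$,
\[
\big||c_k|-|c_j|\big|\le|s_k^2-s_j^2|^{1/2}\le(8D_j)^{1/4}\le\ve+8\ve^{-3}D_j .
\]
Hence $\dot z^j_j(t)\ge|c_j|-\ve-8\ve^{-3}D_j$. Finally,
\[
\sum_{j=1}^nD_j\le\sum_{j=0}^n(s_{j+1}-s_j)^2=\frac d{dt}\sum_{j=1}^nc_j ,
\]
so $\int_0^T\sum_jD_j\,dt\le2n$. The lemma follows by integrating in $t$ and using \eqref{PsiLambda}.
\end{proof}

\begin{lemma}\label{L:entropy}
For every $\ve>0$ there is a constant $C_\ve$, depending only on $\ve$ and $K$, such that
\[
\sum_{j=1}^n\E\int_0^{\tau_j\wedge T}(|c_j|-2\ve)\,dt\le C_\ve n .
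\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:inj} and a change of variables,
\[
\int_O\exp\Big(-\ve\sum_j|\Psi_j|\Big)|\det D\Psi|\,dx\le(2/\ve)^n .
\]
In every class, $|\Psi_j|\le5+\tau_j\wedge T$. We insert Lemma \ref{L:jac}, sum over the at most $4^n$ sets $O$, and use the bound $K^n$ for the density. This gives
\[
\E\exp\Big(\sum_j\int_0^{\tau_j\wedge T}(|c_j|-2\ve)\,dt\Big)\le\Big(\frac{32K}{\ve}\,e^{5\ve+16\ve^{-3}}\Big)^n .
\]
Jensen's inequality completes the proof.
\end{proof}

From now on we consider the infinite chain.

\begin{proposition}\label{P:tau}
$\E\tau_0<\infty$.
\end{proposition}

\begin{proof}
For both finite and infinite chains, Lemma \ref{L:energy} shows that
\[
\int_0^{\tau_j\wedge T}|c_j|\,dt=\int_0^T(-c_j)_+\,dt,\qquad \tau_j\wedge T=\big|\{t\in[0,T]:c_j(t)\le0\}\big| .
\]
Let $R\ge40T$ and $n>2R$, and start the finite chain from the data of the infinite one. For $R<j\le n-R$, the two values of $c_j$ differ by at most $e^{-R}$ on $[0,T]$, by Lemma \ref{L:local}. Each of the other $2R$ terms in Lemma \ref{L:entropy} is at least $-2\ve T$. Dividing by $n$ and letting $n\to\infty$, we obtain
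\[
\E\int_0^{\tau_0\wedge T}|c_0|\,dt\le Te^{-R}+2\ve\,\E\big|\{t\in[0,T]:c_0(t)\le e^{-R}\}\big|+C_\ve .
\]
As $R\to\infty$, the right-hand side tends to $2\ve\,\E(\tau_0\wedge T)+C_\ve$.

By Lemma \ref{L:nondeg} and $|c_0|\ge c_0^2$, the left-hand side is at least $\ve_0\E(\tau_0\wedge T)-\ve_0\E T_*$. With $\ve=\ve_0/4$ we conclude that
\[
\E(\tau_0\wedge T)\le2\E T_*+2C_\ve/\ve_0
\]
for every $T$.
\end{proof}

\section{The winding that survives the phase slips}\label{S:winding}

In this section we remove the phase slips from the initial data and study the resulting field.

Recall that $\eta_j(0)\in(-\pi,\pi]$. Almost surely $\tau_j<\infty$, and $\eta_j$ stays in one component of $\{\cos\le0\}$ before time $\tau_j$. So there is $m_j\in\{-1,0,1\}$ such that $|\eta_j(t)-2\pi m_j|<\pi/2$ for all $t>\tau_j$. Put
\[
w_j(t)=\eta_j(t)-2\pi m_j,\qquad\xi_j=w_j(0).
\]
Then $w$ is a stationary field that solves \eqref{eta}. It satisfies $|w_j(t)|\le3\pi/2$ for all $t$, and $w_j(t)=\hat\eta_j(t)\in(-\pi/2,\pi/2)$ for $t>\tau_j$. Since $\nu$ is even and \eqref{eta} is odd, $\E\xi_j=0$.

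\begin{lemma}\label{L:approx}
There is a nonincreasing summable sequence $(p_R)_{R\ge1}$ with the following property. For each $R$ there are a stationary field $\xi^R$ and events $A^R_j$, with $\xi_j^R$ and $A_j^R$ determined by $(\eta_k(0))_{|k-j|\le R}$, such that
\[
\E\xi^R_j=0,\qquad|\xi_j-\xi_j^R|\le2\pi\one_{(A_j^R)^c},\qquad\PP\big((A_j^R)^c\big)\le p_R .
\]
\end{lemma}

\begin{proof}
Let $\eta_j^R$ be the value, at site $j$ and time $R/40$, of the finite chain on $[j-R,j+R]$. By Lemma \ref{L:local}, $|\eta_j^R-\eta_j(R/40)|\le e^{-R}$. Put $A_j^R=\{\cos\eta_j^R>e^{-R}\}$. Let $m_j^R$ be the integer nearest to $\eta_j^R/2\pi$ on $A_j^R$, and $0$ otherwise. On $A^R_j$, the numbers $\eta_j^R$ and $\eta_j(R/40)$ lie in the same component of $\{\cos>0\}$, so $m_j^R=m_j$. We take $\xi_j^R=\eta_j(0)-2\pi m_j^R$, which is centered by symmetry.

Let $t=R/40$, and suppose that $T_*\le t$ and $\tau_0\le\ve_0t/2$. By Lemma \ref{L:nondeg}, $\int_{\tau_0}^tc_0^2\ge\ve_0t/2$. So $c_0(t')\ge(\ve_0/2)^{1/2}$ for some $t'\in(\tau_0,t]$. Lemma \ref{L:energy} then gives
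\[
c_0(t)\ge(\ve_0/2)^{1/2}e^{-R/40}>2e^{-R}
\]
for large $R$, and hence $A_0^R$ occurs. Thus, for large $R$,
\[
\PP\big((A_0^R)^c\big)\le\PP(T_*>R/40)+\PP(\tau_0>\ve_0R/80).
\]
This bound is nonincreasing, and it is summable by Lemma \ref{L:nondeg} and Proposition \ref{P:tau}.
\end{proof}

\begin{proposition}\label{P:sigma}
The series $\sigma^2=\sum_{l\in\Z}\E\xi_0\xi_l$ converges absolutely, and $\sigma^2>0$. Moreover, suppose that real sequences $a=a^{(n)}\in\ell^1(\Z)$ satisfy $\sum_ja_j^2\to A$ and $\sum_j(\nabla a)_j^2\to0$ as $n\to\infty$. Then $\sum_ja_j\xi_j$ converges in law to $N(0,\sigma^2A)$, and its variance converges to $\sigma^2A$.
\end{proposition}

\begin{proof}
{\it Covariances.} For $|l|\ge3$ let $R_l=\lfloor(|l|-1)/2\rfloor$. The variables $\xi_0^{R_l}$ and $\xi_l^{R_l}$ are independent and centered, so $|\E\xi_0\xi_l|\le Cp_{R_l}$. This bound is summable in $l$.

Put $\zeta^R=\xi-\xi^R$. For all $l$ we have $|\E\zeta^R_0\zeta^R_l|\le Cp_R$. If $R_l\ge R$, we write $\zeta^R=(\xi^{R_l}-\xi^R)+\zeta^{R_l}$, and the previous argument gives $|\E\zeta_0^R\zeta_l^R|\le Cp_{R_l}$. Since $(p_R)$ is monotone and summable,
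\begin{equation}\label{beta}
\beta_R:=\sum_l|\E\zeta_0^R\zeta_l^R|\le C\Big(Rp_R+\sum_{R'\ge R}p_{R'}\Big)\to0\quad\text{as }R\to\infty .
\end{equation}

{\it Central limit theorem.} For each $l$, the sum $\sum_ja_ja_{j+l}$ is bounded by $\sum_ja_j^2$ and tends to $A$. By dominated convergence, the variance of $\sum_ja_j\xi_j$ tends to $\sigma^2A$. In the same way, the variance of $\sum_ja_j\xi_j^R$ tends to $\sigma_R^2A$, where $\sigma_R^2=\sum_l\E\xi^R_0\xi^R_l$.

Next, $\sup_ja_j^2\le2\|a\|_{\ell^2}\|\nabla a\|_{\ell^2}\to0$. The field $\xi^R$ is bounded, and a joint cumulant of $k$ of its values vanishes unless all the indices are within distance $2Rk$ of each other. So for $k\ge3$, the $k$-th cumulant of $\sum_ja_j\xi^R_j$ is $O(\sum_j|a_j|^k)$, which tends to $0$. Therefore $\sum_ja_j\xi^R_j$ converges in law to $N(0,\sigma_R^2A)$.

Finally, $\E(\sum_ja_j\zeta^R_j)^2\le\beta_R\sum_ja_j^2$. By \eqref{beta}, this implies both $\sigma_R\to\sigma$ and the assertion for $\xi$.

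{\it Positivity.} By {\bf (H1)} and {\bf (H2)}, there is $b>0$ such that $J=[b,\pi/2)$ has $0<\nu(J)<1$. Let $S_n=\xi_1+\dots+\xi_n$, and let $I\subset[1,n]$ be a block of $L$ consecutive sites. Let $E_I$ be the event that $\eta_j(0)\in J$ for all $j\in I$. It has probability $q=\nu(J)^L$.

On $E_I$ we have $\xi_j=\eta_j(0)\ge b$ for $j\in I$. If $j$ is at distance $l\ge2$ from $I$, then $\xi_j^{l-1}$ and $A_j^{l-1}$ are independent of $E_I$, so $|\E(\xi_j\mid E_I)|\le2\pi p_{l-1}$. Therefore
\[
\E(S_n\mid E_I)\ge bL-3\pi-4\pi\sum_{R\ge1}p_R .
\]
Fix $L$ so large that the right-hand side is at least $1$. Then $\operatorname{Cov}(S_n,\one_{E_I})\ge q$. The indicators of $\lfloor n/L\rfloor$ disjoint blocks are independent, so Bessel's inequality gives $\E S_n^2\ge\lfloor n/L\rfloor q$. Since $\E S_n^2/n\to\sigma^2$, we get $\sigma^2\ge q/L>0$.
\end{proof}

Let $\Gamma_t$ be the kernel of $e^{t\Delta}$ on $\Z$, and define
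\[
h(t)=e^{t\Delta}\xi=\Gamma_t*\xi,\qquad\alpha=\frac{\sigma^2}{\sqrt{8\pi}} .
\]

\begin{lemma}\label{L:h}
We have $|h_j(t)|\le3\pi/2$. As $t\to\infty$,
\[
\|h(t)\|^2\sim\alpha t^{-1/2},\quad\|\nabla h(t)\|^2\sim\tfrac\alpha4t^{-3/2},\quad\|\Delta h(t)\|=O(t^{-5/4}),\quad\|h(t)^3\|=o(t^{-1/4}).
\]
The family $t^{1/2}h_0(t)^2$, $t\ge1$, is uniformly integrable. The pair
\[
\big(t^{1/4}h_0(t),\ t^{3/4}(h_0(t)-h_{-1}(t))\big)
\]
converges in law to a pair $(W_1,W_2)$ of independent centered Gaussian variables with variances $\alpha$ and $\alpha/4$.
\end{lemma}

\begin{proof}
The bound on $h$ holds because $\Gamma_t$ is a probability kernel. The spectral density $F(k)=\sum_le^{ikl}\E\xi_0\xi_l$ is continuous, and $F(0)=\sigma^2$. With $\lambda(k)=2-2\cos k$,
\[
\|\nabla^mh(t)\|^2=\frac1{2\pi}\int_{-\pi}^\pi\lambda(k)^me^{-2t\lambda(k)}F(k)\,dk .
\]
The substitution $k\mapsto k/\sqrt t$ gives the first three estimates.

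For $\mu_1,\mu_2\in\R$, put $a=\mu_1t^{1/4}\Gamma_t-\mu_2t^{3/4}\nabla\Gamma_t$. The same calculation shows that
\[
\sum_ja_j^2\to\frac{\mu_1^2+\mu_2^2/4}{\sqrt{8\pi}},\qquad\sum_j(\nabla a)_j^2=O(t^{-1}).
\]
Proposition \ref{P:sigma} then gives the joint limit law.

Since $t^{1/4}h_0(t)$ converges in law together with its second moment, its square is uniformly integrable. As $h_0(t)^4$ is bounded and tends to $0$ in probability, it follows that $t^{1/2}\E h_0(t)^6\to0$.
\end{proof}

\section{Asymptotic behavior of the chain}

We now state the three main theorems, and then prove them in three subsections. In all of them {\bf (H1)} and {\bf (H2)} are assumed, and $\sigma$, $\alpha$, $h$, $W_1$, $W_2$ are as in Section \ref{S:winding}.

\begin{theorem}\label{T:energy}
As $t\to\infty$,
\[
\En(t)\sim\frac\alpha{2\sqrt t}\qquad\text{and}\qquad\|\hat\eta(t)-h(t)\|=o(t^{-1/4}).
\]
\end{theorem}

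\begin{theorem}\label{T:field}
As $t\to\infty$, the random field
\[
(x,u)\mapsto t^{1/4}\hat\eta_{\lfloor x\sqrt t\rfloor}(ut),\qquad x\in\R,\ u>0,
\]
converges in finite-dimensional distributions to the centered Gaussian field with covariance
\begin{equation}\label{cov}
\frac{\sigma^2}{\sqrt{4\pi(u+u')}}\exp\Big(-\frac{(x-x')^2}{4(u+u')}\Big).
\end{equation}
The covariances converge as well.
\end{theorem}

\begin{theorem}\label{T:spin}
As $t\to\infty$, the random field
\[
(x,u)\mapsto\exp\Big(i\big(\theta_{\lfloor xt^{1/4}\rfloor}(t+ut^{3/4})-\theta_0(t)\big)\Big),\qquad x,u\in\R,
\]
converges in finite-dimensional distributions to $e^{i(xW_1+uW_2)}$. In particular,
\[
\lim_{t\to\infty}\E\cos\big(\theta_{\lfloor xt^{1/4}\rfloor}(t+ut^{3/4})-\theta_0(t)\big)=\exp\Big(-\frac{\alpha x^2}2-\frac{\alpha u^2}8\Big).
\]
\end{theorem}

\begin{remark}
For $u=0$, Theorem \ref{T:spin} is the $t^{1/4}$ law with the Gaussian scaling function of \cite{NBM}. The initial correlation length of the continuum model is replaced by $2/\sigma^2$. Locally the spins form a helix of random pitch, which rotates at an independent random speed. Theorem \ref{T:field} shows that the pitch varies on the scale $t^{1/2}$, as predicted in \cite{RB}.
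\end{remark}

\begin{remark}
The theorems describe the regime in which the spin correlation is of order one. They do not give the stretched exponential decay of the correlation with the initial state, which is also predicted in \cite{NBM}. We have no closed formula for $\sigma$ under the uniform law.
\end{remark}

\subsection{Proof of Theorem \ref{T:energy}}

We first compare $w$ with $h$ on average in time. Put
\[
r=w-h,\qquad N=w-\sin w,\qquad Z(t)=\int_0^t(s-h)\,dt',\qquad\|X\|_T^2=\int_0^T\|X(t)\|^2dt .
\]
Since $w(0)=h(0)$, we have $r=\Delta Z$ and $\dot Z=r-N$. Therefore
\[
\frac12\frac d{dt}\|\nabla Z\|^2=-\|r\|^2+\langle r,N\rangle .
\]
Integrating from $Z(0)=0$ gives
\begin{equation}\label{maxreg}
\|r\|_T\le\|N\|_T .
\end{equation}

Next we claim that
\begin{equation}\label{N}
|N_0(t)|\le\tfrac45|r_0(t)|+\tfrac43|h_0(t)|^3+6\cdot\one_{\{\tau_0\ge t\}} .
\end{equation}
This is clear if $\tau_0\ge t$, since $|w_0|\le3\pi/2$. Otherwise $|w_0|<\pi/2$, so $|N_0|\le(1-2/\pi)|w_0|\le\frac25|w_0|$. This gives \eqref{N} when $|w_0|\le2|r_0|$. In the remaining case $|w_0|<2|h_0|$, and we use $|N_0|\le|w_0|^3/6$.

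By \eqref{maxreg}, \eqref{N}, Lemma \ref{L:h} and Proposition \ref{P:tau},
\begin{equation}\label{rT}
\|r\|_T\le\|N\|_T\le5\Big(\tfrac43\|h^3\|_T+6(\E\tau_0)^{1/2}\Big)=o(T^{1/4}).
\end{equation}

Now put $g=2\sin(w/2)$, so that $\En=\frac12\|g\|^2$. Since $|w_0|\le3\pi/2$, we have $|w_0|\le C|g_0|$ and $|w_0-g_0|\le|w_0|^3/24$. We shall also use that, for $|y|\le3\pi/2$,
\begin{equation}\label{cube}
|y|^3\le C\big(|y-h_0|+|h_0|^3\big).
\end{equation}
Taking $y=w_0$ and using \eqref{rT}, we get $\|g-h\|_T=o(T^{1/4})$. As $\|h\|_T^2\sim2\alpha\sqrt T$, this gives $\int_0^T\En\,dt\sim\alpha\sqrt T$. Since $\En$ is nonincreasing, this relation may be differentiated, by the monotone density theorem \cite[Theorem 1.7.2]{BGT}. Hence $\En(t)\sim\alpha/(2\sqrt t)$. In particular,
\begin{equation}\label{gnorm}
\|g(t)\|^2=\|h(t)\|^2+o(t^{-1/2}),\qquad\|w(t)\|=O(t^{-1/4}).
\end{equation}

It remains to compare $w$ with $h$ at a fixed time $t$. By \eqref{rT},
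\[
\|Z(t)\|\le\sqrt t\,\big(\|r\|_t+\|N\|_t\big)=o(t^{3/4}).
\]
So Lemma \ref{L:h} gives $\langle r,h\rangle=\langle Z,\Delta h\rangle=o(t^{-1/2})$. Moreover $|w_0-g_0|\le C|w_0|^{5/3}$, and H\"older's inequality gives
\[
|\langle w-g,h\rangle|\le C\|w\|^{5/3}\|h^3\|^{1/3}=O(t^{-5/12})\,o(t^{-1/12})=o(t^{-1/2}).
\]
Thus $\langle g,h\rangle=\|h\|^2+o(t^{-1/2})$. Together with \eqref{gnorm}, this yields $\|g-h\|=o(t^{-1/4})$. Now $|w_0-g_0|\le C|g_0|^3$, so \eqref{cube} with $y=g_0$ shows that
\begin{equation}\label{wh}
\|w(t)-h(t)\|=o(t^{-1/4}).
\end{equation}
Finally, $\|\hat\eta(t)-w(t)\|\le2\pi\,\PP(\tau_0\ge t)^{1/2}=o(t^{-1/2})$ by Proposition \ref{P:tau}. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{T:field}}

By Theorem \ref{T:energy} and stationarity, replacing $\hat\eta$ by $h$ changes each value of the rescaled field by $o(1)$ in $L^2$. A finite linear combination of values of the resulting field is $\sum_ka_k\xi_k$, where
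\[
a_k=t^{1/4}\sum_i\mu_i\,\Gamma_{u_it}\big(\lfloor x_i\sqrt t\rfloor-k\big).
\]
We have $\sum_k(\nabla a)_k^2=O(t^{-1})$, and by the semigroup property
\[
\sum_ka_k^2=t^{1/2}\sum_{i,l}\mu_i\mu_l\,\Gamma_{(u_i+u_l)t}\big(\lfloor x_i\sqrt t\rfloor-\lfloor x_l\sqrt t\rfloor\big).
\]
By the local limit theorem for $\Gamma_t$, the quantity $\sigma^2\sum_ka_k^2$ converges to the quadratic form of the kernel \eqref{cov}. Proposition \ref{P:sigma} now gives the assertion. \qed

\subsection{Proof of Theorem \ref{T:spin}}

Fix $M>0$ and let $I_t=[t-Mt^{3/4},t+Mt^{3/4}]$. By Lemma \ref{L:h},
\begin{equation}\label{hh}
\sup_{t'\in I_t}\|h(t')-h(t)\|=O(t^{-1/2}).
\end{equation}
We treat the increments of the phase in space and in time separately.

\smallskip
{\it Step 1: increments in space.} Let $t'\in I_t$ and $0\le k\le Mt^{1/4}$. Modulo $2\pi$, the increment $\theta_k(t')-\theta_0(t')$ equals $\sum_{0\le j<k}w_j(t')$. By \eqref{wh} and \eqref{hh}, the distance in $L^2$ from this sum to $kh_0(t)$ is at most
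\[
k\,\|w(t')-h(t)\|+k^2\|\nabla h(t)\|=o(1).
\]
Negative $k$ are handled in the same way. Hence, for $|k|\le Mt^{1/4}$,
\begin{equation}\label{space}
\theta_k(t')-\theta_0(t')=kh_0(t)+o(1)\pmod{2\pi},\quad\text{in probability}.
\end{equation}

\smallskip
{\it Step 2: removal of the unstable bonds.} The increment in time is an integral of $\nabla s$, which we must determine up to $o(t^{-3/4})$. For this purpose, let $\tilde w$ be the solution of \eqref{eta} on $[t/2,2t]$ with
\[
\tilde w_j(t/2)=w_j(t/2)\,\one_{\{\tau_j<t/2\}} .
\]
It is a stationary field, and $|\tilde w_j|<\pi/2$ at all times by Lemma \ref{L:energy}. Write $\tilde s=\sin\tilde w$.

Let $R=\lceil60t\rceil$, and let $\Omega_t$ be the event that $\tau_j<t/2$ for all $|j|\le R+1$. Since $\E\tau_0<\infty$,
\[
\PP(\Omega_t^c)\le(2R+3)\,\PP(\tau_0\ge t/2)\to0 .
\]
By Lemma \ref{L:local},
\begin{equation}\label{couple}
|w_j-\tilde w_j|\le e^{-R}\quad\text{on }\Omega_t,\text{ for }j\in\{-1,0\}\text{ and all times in }[t/2,2t].
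\end{equation}

For $L>0$ put $\Phi(y)=(|y|-Lt^{-1/4})_+^2$. Both $\Phi'$ and the sine are nondecreasing on $(-\pi/2,\pi/2)$, so
\[
\frac d{dt'}\E\Phi(\tilde w_0(t'))=-\langle\nabla\Phi'(\tilde w),\nabla\tilde s\rangle\le0 .
\]
Since $y^2\le2L^2t^{-1/2}+2\Phi(y)$, it follows that, for $t'\in[t/2,2t]$,
\[
t^{1/2}\,\E\big(\tilde w_0(t')^2\one_{\Omega_t^c}\big)\le2L^2\PP(\Omega_t^c)+2t^{1/2}\,\E\Phi(w_0(t/2)).
\]
By \eqref{wh} and the uniform integrability in Lemma \ref{L:h}, the right-hand side tends to $0$ if we let $t\to\infty$ and then $L\to\infty$. The same two facts give $t^{1/2}\E(w_0(t')^2\one_{\Omega_t^c})\to0$ uniformly in $t'\in[t/2,2t]$.

Combining these estimates with \eqref{couple} and \eqref{wh}, we get $\|\tilde w(t')-h(t')\|=o(t^{-1/4})$ uniformly on $[t/2,2t]$. By \eqref{cube}, the same bound holds with $\tilde s$ or $2\sin(\tilde w/2)$ in place of $\tilde w$. So, uniformly on $[t/2,2t]$,
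\begin{equation}\label{tilde}
\|\tilde s(t')-h(t')\|=o(t^{-1/4}),\qquad\tilde\En(t'):=\E\big(1-\cos\tilde w_0(t')\big)=\frac\alpha{2\sqrt{t'}}+o(t^{-1/2}).
\end{equation}

\smallskip
{\it Step 3: increments in time.} Since $\cos\tilde w>0$, the function $\tilde\En$ is convex. Indeed,
\[
\frac d{dt'}\tilde\En=-\|\nabla\tilde s\|^2,\qquad\frac d{dt'}\|\nabla\tilde s\|^2=-2\,\E\big(\cos\tilde w_0\,(\Delta\tilde s)_0^2\big)\le0 .
\]
By \eqref{tilde}, the convex functions $u\mapsto t^{1/2}\tilde\En(ut)$ converge on $[1/2,2]$ to $\alpha/(2\sqrt u)$. Their derivatives therefore converge uniformly near $u=1$. Thus, uniformly for $t'\in I_t$,
\[
\|\nabla\tilde s(t')\|^2=\tfrac\alpha4t^{-3/2}+o(t^{-3/2})=\|\nabla h(t)\|^2+o(t^{-3/2}).
\]
Using \eqref{hh}, \eqref{tilde} and Lemma \ref{L:h}, we deduce that
\[
\|\nabla\tilde s(t')-\nabla h(t)\|^2=\|\nabla\tilde s(t')\|^2-\|\nabla h(t)\|^2+2\langle\tilde s(t')-h(t),\Delta h(t)\rangle=o(t^{-3/2}).
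\]
Recall that $\dot\theta_0=s_0-s_{-1}$. By \eqref{couple}, this differs from $\tilde s_0-\tilde s_{-1}$ by at most $2e^{-R}$ on $\Omega_t$. Integrating from $t$ to $t'\in I_t$, we obtain
\begin{equation}\label{time}
\theta_0(t')-\theta_0(t)=(t'-t)\big(h_0(t)-h_{-1}(t)\big)+o(1)\quad\text{in probability}.
\end{equation}

Now add \eqref{space} and \eqref{time}, with $k=\lfloor xt^{1/4}\rfloor$ and $t'=t+ut^{3/4}$. Modulo $2\pi$, the phase difference in the theorem equals
\[
x\,t^{1/4}h_0(t)+u\,t^{3/4}\big(h_0(t)-h_{-1}(t)\big)+o(1)
\]
in probability. The convergence in law follows from Lemma \ref{L:h}. Since the cosine is bounded, the correlation converges to $\E\cos(xW_1+uW_2)=\exp(-\alpha x^2/2-\alpha u^2/8)$. \qed

\section{Appendix}

We give an example showing that the density assumption in {\bf (H1)} cannot be removed. Let the angles $\eta_j^*$ be independent and equal to $0$ or $\pi$ with probability $1/2$ each. This law is symmetric on the circle and satisfies {\bf (H2)}. Since $\sin\eta^*_j=0$ for all $j$, the configuration is an equilibrium of \eqref{eta}. Hence $\En(t)\equiv1$, $\PP(\tau_0=\infty)=1/2$, and no coarsening takes place.

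Now let $\eta_j(0)=\eta_j^*+\ve U_j$ modulo $2\pi$, where $0<\ve<1$ and the $U_j$ are uniform on $[-1,1]$, independent of each other and of $\eta^*$. Both hypotheses hold, so Theorems \ref{T:energy}--\ref{T:spin} apply for every such $\ve$. By Gronwall's inequality, the distance from $\eta_j(t)$ to $\eta_j^*$ on the circle is at most $\ve e^{4t}$. Therefore
\[
\E\tau_0\ge\frac18\log\frac\pi{2\ve},
\]
and the bound in Proposition \ref{P:tau} cannot be uniform in $\nu$.

\end{document}
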